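\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,theorem}

\newenvironment{pf}{\noindent{\bf Proof:}}{\hfill$\square$\medskip}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Name}[1]{{\sc #1}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathcal R}
\newcommand{\T}{\mathcal T}
\newcommand{\Hi}{\mathcal H}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Av}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\Poi}{\widetilde{\mathcal P}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title{Poincar\'e Transformations as Observables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\A$ be a local net in $3+1$ dimensions whose vacuum representation satisfies \Name{Haag} duality and additivity for one type of unbounded region. Let $\pi$ be a locally normal, \Name{Poincar\'e} covariant representation of positive energy which approaches the vacuum at spacelike infinity. We prove that the \Name{Poincar\'e} group is implemented by unitaries in $\pi(\A)''$ if and only if it fixes the centre of this algebra, and that this happens if and only if $\pi$ is a direct sum of irreducible representations. The summands have finite index. The inner representation is unique and satisfies the spectrum condition.

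Thus angular momentum and boosts are limits of local observables in every covariant factor representation of this kind, and infrared factor representations of type II or III have to break \Name{Lorentz} symmetry. We assume no mass gap, no stress energy tensor, no modular covariance and no localisation criterion for $\pi$.
\end{abstract}

\section{Introduction}

Energy, momentum and angular momentum are measured with finite apparatus. One therefore expects the unitaries which implement the \Name{Poincar\'e} group in a representation $\pi$ of a quantum field theory to be obtainable from local observables, that is, to lie in the \Name{v.\,Neumann} algebra $\R$ which these generate. For translations this is a theorem of \Name{Borchers} \cite{Bo66}. \Name{K\"oster} \cite{Ko02} proved it for the conformal group, which is generated by subgroups satisfying the spectrum condition. The \Name{Poincar\'e} group is not generated in this way, and he left it as the most important open case.

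For \Name{Lorentz} transformations no statement about abstract \Name{v.\,Neumann} algebras can be true: the algebra generated by the momentum operators is abelian and is moved by boosts. Locality alone does not help either. \Name{Lorentz} symmetry is broken in sectors with long range fields \cite{FMS79,Bu86}, and a direct integral over the transforms of such a sector is a covariant representation in which the centre of $\R$ is moved. The real question is whether the action on the centre is the only obstruction.

This is tied to an older question, that of the type of $\R$. In vacuum representations $\R$ is of type I \cite{Ar64}. Positivity of the energy does not imply this in general: \Name{Doplicher} and \Name{Spera} \cite{DS82} found representations of type II and III for a free massless field, and \Name{Buchholz} and \Name{Doplicher} \cite{BD84} found them in interacting theories (see also \cite{DFG84}). The model independent results on general positive energy sectors which come closest to ours are those of \Name{Buchholz} and \Name{Fredenhagen} \cite{BF82,Fr81}, who derive localisability and finite statistics from an isolated mass shell. \Name{Guido} and \Name{Longo} \cite{GL92} go in the direction opposite to ours and derive covariance from localisability and finite statistics. Covariant localised sectors of infinite index are studied in \cite{BCL98}.

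We answer both questions under a duality assumption on the vacuum representation. If the \Name{Lorentz} group fixes the centre of $\R$, then $\pi$ is localisable, $\R$ is a direct sum of type I factors, every irreducible summand has finite index, and the \Name{Poincar\'e} group is inner. So \Name{Lorentz} covariance takes over the part played by the mass shell in \cite{BF82,Fr81}. Localisability is proved without the duality assumption.

The argument rests on a geometrical observation. There are regions which are invariant under the three dimensional \Name{Lorentz} group and can nevertheless be moved away to spacelike infinity. On the algebras of such distant regions every state of $\pi$ is almost invariant under this group. In the vacuum representation, on the other hand, almost invariant vectors are close to the vacuum, because the group is not amenable. Using a spectral gap in this manner is familiar from property (T) and from \Name{Popa}'s rigidity theory \cite{Po08}. Our regions are relatives of the hypercones of \Name{Buchholz} and \Name{Roberts} \cite{BR14}. As in \cite{BF82,BR14}, duality is assumed for the regions in which the charges turn out to be localised. We verify it for the free scalar fields.

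\section{Preparations}

We consider a net $\Oc\mapsto\A(\Oc)$ of \Name{v.\,Neumann} algebras over the double cones of $\RR^{1+3}$, acting on a separable space $\Hi_0$. It satisfies isotony and locality, and it is covariant under a strongly continuous unitary representation $U_0$ of the proper orthochronous \Name{Poincar\'e} group satisfying the spectrum condition. We write $\alpha_g=\Ad U_0(g)$. The vacuum $\Omega$ is $U_0$-invariant, spans the space of translation invariant vectors and is cyclic for every $\A(\Oc)$. Hence the net is irreducible. The vacuum state is denoted by $\omega_0$. For any other open set $S$, $\A(S)$ is the \Name{v.\,Neumann} algebra generated by the $\A(\Oc)$ with $\overline{\Oc}\subset S$. We write $\|\varphi\|_S$ for the norm of a functional $\varphi$ on $\A(S)$. Lengths $|x|$ and matrix norms are Euclidean, and $\Poi$ is the universal covering of the \Name{Poincar\'e} group.

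A representation $\pi$ of the quasilocal algebra on a separable space $\Hi$ is called {\em admissible} if the following holds:
\begin{itemize}
\item $\pi$ is normal on every $\A(\Oc)$.
\item There is a strongly continuous unitary representation $U$ of $\Poi$, satisfying the spectrum condition, with $\Ad U(g)\circ\pi=\pi\circ\alpha_g$.
\item $\pi$ belongs to the given vacuum: $\pi(\alpha_{te}(A))\to\omega_0(A)1$ weakly as $t\to\infty$, for local $A$. Here $e$ is the unit vector along the $x^3$-axis.
\end{itemize}
We put $\R=\pi(\A)''$, write $Z(\R)$ for its centre, and consider the condition
\begin{equation}
U \text{ commutes with } Z(\R).\tag{Z}
\end{equation}
It holds in every factor representation.

Let $L\cong SO(2,1)^\uparrow_+$ be the connected \Name{Lorentz} group of the coordinates $x^0$ and $x_\perp=(x^1,x^2)$. On $D=\{x:x^0>|x_\perp|\}$ put $\tau=((x^0)^2-|x_\perp|^2)^{1/2}$, and for an open interval $I\subset\RR$ define
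\[
D_I=\{x\in D:\ [x^3-\tau,x^3+\tau]\subset I\}.
\]
These regions are $L$-invariant, and $D_I+te=D_{I+t}$. For $x,y\in D$ we have $(x-y)^2\le(\tau(x)-\tau(y))^2-(x^3-y^3)^2$, so disjoint intervals give spacelike separated regions. We abbreviate
\[
\M_r=\A(D_{(r,\infty)}),\qquad \N_r=\A(D_{(-\infty,r)}).
\]
Our duality assumption, which includes additivity for adjacent intervals, reads
\begin{equation}
\M_0'=\N_0,\qquad \N_t=\N_0\vee\A(D_{(0,t)})\quad(t>0).\tag{D}
\end{equation}
It concerns the vacuum representation only and will not be used before section \ref{sec:main}.

We collect four lemmas. The first relies on \Name{Borchers}' theorem \cite{Bo66}: a unitary one parameter group with positive generator acts by inner automorphisms on any \Name{v.\,Neumann} algebra which it normalises. In particular it acts trivially on an abelian one. Part (a) is well known.

\begin{lemma}\label{lem:half}
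Let $V(t)$ have a positive generator, let $\K$ be a \Name{v.\,Neumann} algebra, and assume $\K_t:=V(t)\K V(t)^*\subset\K$ for $t\ge0$.

(a) $V$ commutes with $Z(\K)$.

(b) If $\K$ is a direct sum of type I factors, then $\K_t=\K$ for all $t$.
\end{lemma}

\begin{pf}
The centres of the nested algebras $\K_t$ commute with each other. They generate an invariant abelian algebra, which proves (a).

For (b) we may now take $\K$ to be a type I factor. Let $\Sigma\in\K\otimes\K$ be the unitary which exchanges its two copies, and let $\Sigma_t\in\K_t\otimes\K_t$ be its translate under $V\otimes V$. For $t\ge0$, $\Sigma_t$ is an element of $\K\otimes\K$ invariant under the exchange, so it commutes with $\Sigma$. Thus the $\Sigma_t$ generate an invariant abelian algebra, and $\Sigma_t=\Sigma$. The slices of $\Sigma_t$ generate $\K_t$, whence $\K_t=\K$.
\end{pf}

From now on $\K$ is the algebra generated by the $\pi(\A(\Oc))$, $\overline\Oc\subset D$, and $V$ is the group of time translations. The $\K_t$ generate $\R$, so (a) yields
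\begin{equation}\label{eq:centre}
Z(\K)\subset Z(\R).
\end{equation}

The integer matrices form a lattice in $L$. So we may fix a free subgroup $\Gamma\subset L$ on two generators which consists of integer matrices. Let $\Lambda\ge2$ bound the norms of the generators and their inverses. Let $\mu$ give weight $1/2$ to the identity and $1/8$ to each of these four elements. By $\Av_n$ we denote the average over words $w=h_1\cdots h_n$ with independent letters of law $\mu$. Note that $w$ and $w^{-1}$ have the same law. We put $T_0=\sum_h\mu(h)U_0(h)$. The letter $C$ denotes constants which may change from line to line.

\begin{lemma}\label{lem:gap}
There is $0<\rho<1$ such that $0\le T_0\le\rho$ on $\Omega^\perp$ and $\Av_n\|w\|^{-1/2}\le C\rho^{n/20}$.
\end{lemma}

\begin{pf}
Clearly $0\le T_0\le1$. If the first claim failed, there would be a sequence of almost $\Gamma$-invariant unit vectors in $\Omega^\perp$. Their momentum distributions have no mass at $0$, so they induce distributions of $p_\perp/p^0$ on the closed unit disc. A limit point would be a $\Gamma$-invariant probability measure on the disc. But a probability measure invariant under a hyperbolic element is carried by its two fixed points, and $\Gamma$ contains two hyperbolic elements without a common fixed point.

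By \Name{Kesten}'s theorem \cite{Ke59}, convolution with $\mu$ has norm less than $1$ on $\ell^2(\Gamma)$. Enlarging $\rho$ we may therefore assume that $w$ takes any given value with probability at most $\rho^n$. At most $(3\lambda)^9$ elements of $\Gamma$ have norm at most $\lambda$. Hence $\Av_n\|w\|^{-1/2}\le(3\lambda)^9\rho^n+\lambda^{-1/2}$, and we take $\lambda=\rho^{-n/10}$.
\end{pf}

The next lemma is a version of an argument used in quantum information theory \cite{DR09}.

\begin{lemma}\label{lem:dom}
Let $\psi_0,\psi$ be vectors in two representations of a $C^*$-algebra. Assume $\omega_\psi\le\kappa^2\omega_{\psi_0}+\varphi$ for their vector functionals, where $\kappa>0$, $\varphi\ge0$ and $\|\varphi\|\le\delta$. Then there is an intertwiner $v$ with $\|v\|\le\kappa$ and $\|v\psi_0-\psi\|\le\sqrt\delta$.
\end{lemma}

\begin{pf}
Let $\psi_\varphi$ be the GNS vector of $\varphi$. The map $A(\kappa\psi_0\oplus\psi_\varphi)\mapsto A\psi$ extends to a contractive intertwiner $(v_0\ v_1)$ on the direct sum. Take $v=\kappa v_0$.
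\end{pf}

The last lemma is known (cf.\ \cite{GL96}, section 2). We recall how it follows from the theory of operator valued weights.

\begin{lemma}\label{lem:index}
Let $N\subset M$ be factors admitting faithful normal conditional expectations $E:M\to N$ and $N'\to M'$. Then $N'\cap M$ is a direct sum of type I factors, and $Np\subset pMp$ has finite index for each of its minimal projections $p$.
\end{lemma}

\begin{pf}
By \cite{Ha79}, theorem 6.13, $E$ has a dual operator valued weight $E^{-1}$ from $N'$ to $M'$, and the modular groups of $E$ and $E^{-1}$ on $N'\cap M$ are mutually inverse. By \cite{Ha79}, theorem 6.6, if one faithful normal semifinite operator valued weight from $N'$ to $M'$ is semifinite on the relative commutant, then all are. So $E^{-1}$ restricts to a semifinite weight on $N'\cap M$ which is invariant under the modular group of the state $E|_{N'\cap M}$. The spectral projections of its density are projections $p_n\uparrow1$ in the centraliser of $E$ with $E^{-1}(p_n)<\infty$. The reduced expectation from $p_nMp_n$ onto $Np_n$ has index $E(p_n)E^{-1}(p_n)<\infty$, and therefore $p_n(N'\cap M)p_n$ is finite dimensional (\cite{Ko86}, section 4). Both claims follow.
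\end{pf}

\section{Localising the representation}\label{sec:loc}

Let $\pi$ be admissible. Mixing a total sequence of vectors of bounded energy with sufficiently small weights, and averaging over rotations, we obtain a faithful normal state $\omega$ which is rotation invariant and has finite second moment of the energy. None of our claims changes if $(\pi,U)$ is replaced by an infinite multiple. So we may assume that $\omega$ is given by a unit vector $\xi$ in the domain of the energy, and that it is faithful and rotation invariant on $\R$. We also write $\omega$ for $\omega\circ\pi$. The constants $C$ may depend on $\omega$.

First we show that a state of finite energy cannot vary appreciably in many places at once. Estimates of this kind go back to \Name{Buchholz} \cite{Bu90}.

\begin{lemma}\label{lem:energy}
Let $S_1,\dots,S_N$ be bounded open sets whose $2s$-neighbourhoods are mutually spacelike, and let $|a_k|\le s$. Then
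\[
\sum_k\|\omega\circ\alpha_{a_k}-\omega\|_{S_k}^2\le Cs .
\]
\end{lemma}

\begin{pf}
Suppose first that $a_k=t_kb$, with $|t_k|\le1$ and a common $b$ in the closed forward light cone. Here we only assume that the regions swept out by the $S_k$ during their translations are mutually spacelike. For selfadjoint contractions $A_k\in\A(S_k)$ and real $c_k$ put
\[
X_k=\int_0^{t_k}\pi(\alpha_{tb}(A_k))\,dt,\qquad Y_k=\pi(\alpha_{a_k}(A_k)-A_k),\qquad X=\sum_kc_kX_k .
\]
Let $P\ge0$ be the generator of $U(tb)$. Then $i[P,X_k]=Y_k$, so $e^{iX}$ preserves the domain of $P$. By locality
\[
0\le e^{-iX}Pe^{iX}=P+\sum_kc_k\int_0^1e^{-itc_kX_k}\,Y_k\,e^{itc_kX_k}\,dt .
\]
The integrand differs from $Y_k$ by at most $4t|c_k|$ in norm. Hence
\[
0\le\omega(P)+\sum_kc_k\omega(Y_k)+2\sum_kc_k^2 .
\]
The choice $c_k=-\omega(Y_k)/4$ gives $\sum_k\omega(Y_k)^2\le8\,\omega(P)$, and we take the supremum over the $A_k$.

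A general $a_k$ is reached in four such steps, with $b=2s(e_0+e_i)$ for $i=1,2,3$ and finally $b=2se_0$, along a path which stays within distance $2s$ of the origin. The triangle inequality in $\ell^2$ completes the proof.
\end{pf}

For $R\ge1$ let $B_R=\{|x|<R\}$ and $Q_R=\{x\in B_R:x^0-|x_\perp|>1/R\}$. Since $x^0-|x_\perp|$ is the minimum of $x\cdot n$ over the lightlike $n$ with $n^0=1$, $n^3=0$, we have
\begin{equation}\label{eq:shrink}
wQ_R\subset Q_{\|w\|R}\qquad(w\in L).
\end{equation}

\begin{lemma}\label{lem:two}
(a) $\|\omega\circ\alpha_{te}-\omega_0\|_{B_R}\le CR\,t^{-1/2}$ for $t\ge R$.

(b) $\|\omega\circ\alpha_w\circ\alpha_{te}-\omega\circ\alpha_w\|_{Q_R}\le CR^3\|w\|^{-1/2}$ for $w\in L$ and $|t|\le R$.
\end{lemma}

\begin{pf}
(a) Put $t_j=t+jR$ and $d_j=\|\omega\circ\alpha_{t_{j+1}e}-\omega\circ\alpha_{t_je}\|_{B_R}$ for $j\ge0$. Translates of $B_{3R}$ by spatial vectors at distance at least $12R$ are mutually spacelike. The spatial sphere of radius $t_j$ carries at least $C^{-1}(t_j/R)^2$ points with such distances. We apply lemma \ref{lem:energy}, with $s=R$ and radial translations, to all these points for $j$ in a fixed residue class modulo $12$. Rotation invariance of $\omega$ gives $\sum_j(t_j/R)^2d_j^2\le CR$. By the \Name{Cauchy--Schwarz} inequality $\sum_jd_j\le CRt^{-1/2}$. The claim follows because $\omega\circ\alpha_{t_je}\to\omega_0$ pointwise.

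(b) Both $Q_R$ and $\omega$ are invariant under rotations about $e$. So we may take $w$ to be the boost which multiplies $n=e_0+e_1$ by $\lambda=\|w\|$. A point in the $2R$-neighbourhood of $wQ_R$ has the form $x=\sigma n+y$ with $\lambda/2R\le\sigma\le\lambda R$ and $|y|\le3R$. Let $x'$ lie in a rotated copy of this neighbourhood, for which $e_1$ has been turned by the angle $\vartheta$. Then
\[
(x-x')^2\le-\frac{\lambda^2}{2R^2}(1-\cos\vartheta)+C\lambda R^2 ,
\]
and this is negative for $\vartheta^2\ge CR^4/\lambda$. Hence there are at least $C^{-1}\lambda/R^4$ mutually spacelike rotated copies. By lemma \ref{lem:energy} with $s=R$ and by rotation invariance, the square of the norm in question is at most $CR^5/\lambda$.
\end{pf}

\begin{thm}\label{th:loc}
Let $\pi$ be admissible and satisfy {\rm(Z)}. Then the restriction of $\pi$ to the local observables in $D_{(0,\infty)}$ extends to a normal representation of $\M_0$. The same holds for every \Name{Poincar\'e} transform of this region.
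\end{thm}

\begin{pf}
We shall approximate $\xi$ by a vector $v\Omega$, where $v:\Hi_0\to\Hi$ intertwines the observables of a distant region $D_{(r,\infty)}$. In step 2 we do this for large bounded regions, with a poor bound on $\|v\|$. In step 3 the spectral gap improves the bound.

\smallskip\noindent{\em Step 1: Choice of constants and of an averaging operator.} Fix an integer $l\ge1$ with $\Lambda^{30}\rho^{-6}\rho^{l/20}\le\rho$. Then fix $0<\theta<1/2$ so small that $\beta=\theta^{-2\theta}(1+2\theta)^2$ satisfies $\beta^l<\rho^{-1/4}$. We use the polynomials
\[
p_k(x)=\sum_{j\le2\theta k}\binom{2k}{j}x^{2k-j}(1-x)^j .
\]
They contain only powers $x^n$ with $k\le n\le2k$. The moduli of the coefficients of $p_k$ add up to at most $\sum_j\binom{2k}j2^j\theta^{j-2\theta k}=\beta^k$. We have $0\le p_k\le1$ on $[0,1]$, and $1-p_k\le e^{-\theta^2k}$ on $[1-\theta/2,1]$ by \Name{Hoeffding}'s inequality.

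Let $0<\eta<1/16$. Let $\R_r$ be the algebra generated by the $\pi(\A(\Oc))$, $\overline\Oc\subset D_{(r,\infty)}$. By locality and (\ref{eq:centre}) we have $\bigcap_r\R_r\subset Z(\K)\subset Z(\R)$. So (Z) shows that $U$ takes its values in the strong closure of $\bigcup_r\R_r'$. We lift the two generators $h$ of $\Gamma$ to $\Poi$. By \Name{Kaplansky}'s density theorem there are $r$ and contractions $u_h\in\R_r'$ such that $V_h=u_hU(h)$ moves $\xi$ as little as we please.

Put $V_{h^{-1}}=V_h^*$, $V_1=1$, and $V_w=V_{h_1}\cdots V_{h_n}$ for a word $w=h_1\cdots h_n$. With $Q_R^+=Q_R\cap D_{(r,\infty)}$ we have, for every $R$,
\begin{equation}\label{eq:cov}
V_w\,\pi(A)=\pi(\alpha_w(A))\,V_w\qquad(A\in\A(Q_R^+)).
\end{equation}
The operator $T=\sum_h\mu(h)V_h$ satisfies $0\le T\le1$ and $T^n=\Av_nV_w$. We choose $r$ and the $u_h$ such that $\langle\xi,(1-T)\xi\rangle\le\theta\eta^2/2$. The part of $\xi$ with spectrum outside $[1-\theta/2,1]$ then has norm at most $\eta$. So for any finite set of indices $k$
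\begin{equation}\label{eq:poly}
\Big\|\xi-\prod_kp_k(T)\,\xi\Big\|\le\eta+\sum_ke^{-\theta^2k}.
\end{equation}
We say that a vector is {\em of class} $(R,\kappa)$ if it equals $v\Omega$ for an operator $v:\Hi_0\to\Hi$ with $\|v\|\le\kappa$ and $\pi(A)v=vA$ for all $A\in\A(Q_R^+)$.

\smallskip\noindent{\em Step 2: For large $m$, $\xi$ lies within $\sqrt{2\eta}$ of a vector of class $(\Lambda^{5m},\rho^{-m/2})$.} Put $R=\Lambda^{5m}$ and $N=\lceil R\rho^{-2m}\rceil$. Let $X\in\A(Q_R^+)$ be a projection with $\omega_0(X)\le\rho^m$. The translates $X_j=\alpha_{4Rje}(X)$ commute, and lemma \ref{lem:two}(a) gives
\[
\omega\Big(\frac1N\sum_{j=1}^NX_j\Big)\le\rho^m+C(R/N)^{1/2}\le C\rho^m .
\]
Let $\Pi$ be the spectral projection of this average for $[0,\rho^{m/2}]$. Then $\omega(1-\Pi)\le C\rho^{m/2}$.

Consider the projection $Y=X\Pi\in\A(Q^+_{5RN})$ and its translates $Y_i=\alpha_{4Rie}(Y)$. We claim
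\[
\sum_{i=0}^{N-1}Y_i\le1+N\rho^{m/2}.
\]
Indeed, take a character of the abelian algebra generated by the $X_j$, and let $i$ be the first index in the sum with $Y_i=1$. Then at most $N\rho^{m/2}$ of $X_{i+1},\dots,X_{i+N}$ equal $1$, and $Y_j\le X_j$.

By (\ref{eq:cov}), lemma \ref{lem:two}(b) and lemma \ref{lem:gap} we conclude
\[
\|\pi(Y)T^n\xi\|^2\le\Av_n\,\omega(\alpha_w(Y))\le\frac1N+\rho^{m/2}+C(RN)^3\rho^{n/20}.
\]
For $n\ge lm$ the right hand side is at most $C\rho^{m/2}$, by the choice of $l$. For these $n$
\[
|\langle\pi(X)\xi,T^n\xi\rangle|\le\|\pi(1-\Pi)\xi\|+\|\pi(Y)T^n\xi\|\le C\rho^{m/4}.
\]
We sum with the coefficients of $p_{lm}$ and use (\ref{eq:poly}):
\[
\omega(X)\le C\beta^{lm}\rho^{m/4}+\eta+e^{-\theta^2lm}.
\]
For large $m$ this is at most $2\eta$, uniformly in $X$. It follows that $\omega(X)-\rho^{-m}\omega_0(X)\le2\eta$ for {\em all} projections $X\in\A(Q_R^+)$. So the positive part of the normal functional $\omega-\rho^{-m}\omega_0$ has norm at most $2\eta$, and lemma \ref{lem:dom} applies.

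\smallskip\noindent{\em Step 3: Let $3\beta^k\le\rho^{-k/4}$ and $R\ge\Lambda^{2k}$, and let $\psi$ be of class $(R,\rho^{-k/2})$ with $\|\psi\|\le2$. Then $p_k(T)\psi$ lies within $\rho^{k/4}$ of a vector of class $(\Lambda^{-2k}R,\rho^{-k/4})$.} Write $\psi=v\Omega$ and let $k\le n\le2k$. Put
\[
\bar v=\Av_n\,V_wvU_0(w)^*,\qquad a=\Av_n\,U_0(w)v^*vU_0(w)^* .
\]
By (\ref{eq:shrink}) and (\ref{eq:cov}), $\bar v$ intertwines $\A(Q^+_{\Lambda^{-2k}R})$ and $a$ commutes with this algebra. We have $\bar v\Omega=T^n\psi$, and $\bar v^*\bar v\le a$ by convexity. Put $c=\|\psi\|^2\le4$. Since $a\Omega=T_0^nv^*\psi$, lemma \ref{lem:gap} yields
\[
\|(a-c)\Omega\|\le\rho^n\|v^*\psi\|\le2\rho^{k/2}.
\]
Let $q$ be the spectral projection of $a$ for $[0,9]$. Then $\|\bar vq\|\le3$. As $x\le(x-c)^2$ for $x>9$, we get
\[
\|T^n\psi-\bar vq\Omega\|^2\le\langle\Omega,a(1-q)\Omega\rangle\le\|(a-c)\Omega\|^2 .
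\]
Thus $T^n\psi$ lies within $2\rho^{k/2}$ of a vector of class $(\Lambda^{-2k}R,3)$. Summing with the coefficients of $p_k$ proves the claim.

\smallskip\noindent{\em Step 4: Iteration.} Choose $k_0$ so large that $3\beta^k\le\rho^{-k/4}$ for $k\ge k_0$ and $\sum_{k\ge k_0}(\rho^{k/4}+e^{-\theta^2k})\le\eta$. For large $m=2^Jk_0$ we start with the vector of step 2 and apply step 3 with $k=m,m/2,\dots,k_0$ in turn. The operators $p_k(T)$ are contractions. So the errors add up, and all vectors which occur have norm at most $2$. In view of (\ref{eq:poly}) we arrive at a vector of class $(\Lambda^m,\rho^{-k_0/4})$ whose distance from $\xi$ is at most $\sqrt{2\eta}+2\eta\le2\sqrt\eta$.

The bound on the intertwiners no longer depends on $m$. A weak limit point $v$ intertwines all local observables in $D_{(r,\infty)}$ and satisfies $\|v\Omega-\xi\|\le2\sqrt\eta$.

\smallskip\noindent{\em Step 5: Removing $\eta$ and $r$.} For an open set $S$ let $z(S)$ project onto the closed span of the ranges of all operators $\Hi_0\to\Hi$ which intertwine the local observables in $S$. On $z(S)\Hi$ these observables act by a subrepresentation of a multiple of the vacuum representation. So we have to show $z(S)=1$ for $S=D_{(0,\infty)}$. The projections $z(\cdot)$ lie in $\R$, transform covariantly, and decrease when the region grows. Since $\eta$ was arbitrary and $\omega$ is faithful on $\R$, step 4 shows $z(S+re)\uparrow1$ as $r\to\infty$.

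A point $x$ lies in $S$ if and only if the function $\vec n\mapsto x^0-\vec x\cdot\vec n$ on the unit sphere is positive for $n^3\le0$ and negative somewhere. Let $g$ be the boost along $e$ with velocity $1/2$. Then $gS$ has the same description with $n^3\le1/2$. For $b$ near $e_0/4+e$, the function $b^0-\vec b\cdot\vec n$ is positive for $n^3\le0$ and negative for $n^3\ge1/2$. Hence $gS+b\subset S$, that is,
\[
(1-z(gS))\,U(-b)\,z(S)=0 ,
\]
for all $b$ in an open set. By the spectrum condition and the edge of the wedge theorem this holds for all $b$. Therefore $z(gS)\ge z(S+re)$ for every $r$, so $z(gS)=1$. Covariance finishes the proof.
\end{pf}

We denote all these normal extensions by $\pi$ again. This applies in particular to $\M_r$ and to $\N_r$, since the half turn about the $x^1$-axis exchanges $D_{(0,\infty)}$ and $D_{(-\infty,0)}$.

\section{Obtaining the inner representation}\label{sec:main}

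We now assume (D) in addition to admissibility and (Z). The vacuum representation is itself admissible. In it, (D) gives $\M_0\vee\N_0=\A(D)$, so the centre of $\M_0$ is contained in that of $\A(D)$. By (\ref{eq:centre}) and irreducibility, $\M_0$ and $\N_0$ are factors.

In the representation $\pi$, normality on $\N_t$ and (D) give $\pi(\M_r)\vee\pi(\N_r)=\K$. We thus have inclusions of factors
\begin{equation}\label{eq:incl}
\pi(\M_r)\subset\T_r:=\pi(\N_r)',\qquad \pi(\M_r)'\cap\T_r=\K',\qquad \T_r\downarrow\K'\quad(r\to\infty).
\end{equation}

We use the following facts on standard forms \cite{Ha75}. A normal state $\varphi$ has a unique representing vector $\varphi^{1/2}$ in the natural cone, and $\|\varphi_1^{1/2}-\varphi_2^{1/2}\|^2\le\|\varphi_1-\varphi_2\|$. Automorphisms have canonical implementations which preserve the cone and commute with the conjugation $J$; that of $\Ad y$ is $yJyJ$. The standard form of a corner $pMp$ is obtained by restricting to the range of $pJpJ$.

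\begin{prop}\label{prop:exp}
There is a faithful normal conditional expectation from $\T_0$ onto $\pi(\M_0)$.
\end{prop}

\begin{pf}
We shall find a copy of the vacuum in the standard form of $\T_r$. Let $\varepsilon>0$ be small.

\smallskip\noindent{\em Step 1: Approximate invariance.} Let $\F$ be a factor of type III$_1$ with separable predual and $\chi$ a normal state on it. By the theorem of \Name{Connes} and \Name{St\o rmer} \cite{CS78}, the unitary orbit of a normal state on such a factor is norm dense in the set of normal states. All factors in the central decomposition of $\K'\otimes\F$ are of this type. For a generator $h$ of $\Gamma$ the states $\omega\circ\Ad U(h)$ and $\omega$ agree on $Z(\K')$, by (Z) and (\ref{eq:centre}). We apply the theorem in each fibre, choosing measurably from a countable family of unitaries which is dense in almost every fibre. This gives a unitary $y_h\in\K'\otimes\F$ with
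\begin{equation}\label{eq:cs}
\|(\omega\circ\Ad U(h))\otimes\chi-(\omega\otimes\chi)\circ\Ad y_h\|<\varepsilon
\end{equation}
on $\K'\otimes\F$. Since $\T_r\otimes\F\downarrow\K'\otimes\F$ and unit balls are weakly compact, (\ref{eq:cs}) holds on $\T_r\otimes\F$ for large $r$. We fix such an $r$ for both generators.

Let $(L^2(\T_r),J)$ be the standard form of $\T_r$ and $\zeta=(\omega|_{\T_r})^{1/2}$. Let $J_0$ be the modular conjugation of $(\M_r,\Omega)$. It commutes with $U_0(L)$.

\smallskip\noindent{\em Step 2: A test algebra.} For $t>r$ put $\B_t=\A(D_{(r,t)})$ and $\E_t=\B_t\vee J_0\B_tJ_0$. This algebra on $\Hi_0$ is normalised by $U_0(L)$. The vacuum is cyclic for it, and separating as well because $\E_t$ commutes with $\M_t$. We claim that
\[
\sigma(AJ_0BJ_0)=\pi(A)\,J\pi(B)J\qquad(A,B\in\B_t)
\]
defines a normal representation $\sigma$ of $\E_t$ on $L^2(\T_r)$.

By theorem \ref{th:loc} we may identify $\Hi$, as an $\N_t$-module, with the range of a projection $p\in\N_t'\otimes B(\ell^2)$ in $\Hi_0\otimes\ell^2$. By duality $p\in\M_r\otimes B(\ell^2)$ and $\T_r=p(\M_r\otimes B(\ell^2))p$. So $L^2(\T_r)$ is a subspace of $\Hi_0\otimes\ell^2\otimes\overline{\ell^2}$. As $\B_t\subset\M_r\cap\N_t$, the operator $\pi(A)J\pi(B)J$ is the restriction of $AJ_0BJ_0\otimes1\otimes1$ to this subspace. The claim follows.

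\smallskip\noindent{\em Step 3: The spectral gap.} Let $\varphi=\langle\zeta,\sigma(\cdot)\zeta\rangle$, a normal state on $\E_t$. Let $\widehat U(h)$ be the canonical implementation of $\Ad U(h)$ on $L^2(\T_r)$. Then $\varphi\circ\alpha_h$ is induced by the vector $\widehat U(h)^*\zeta$. By (\ref{eq:cs}), $\widehat U(h)^*\zeta\otimes\chi^{1/2}$ lies within $\sqrt\varepsilon$ of the image of $\zeta\otimes\chi^{1/2}$ under the canonical implementation of $\Ad y_h^*$. That unitary commutes with $\sigma(\E_t)\otimes1$, since $y_h$ commutes with $\pi(\M_r)\otimes1$. Hence
\[
\|\varphi\circ\alpha_h-\varphi\|\le2\sqrt\varepsilon .
\]
Now take the vector $\psi\in\Hi_0$ which represents $\varphi$ in the natural cone of $(\E_t,\Omega)$. This cone is preserved by $U_0(h)$, so $\|U_0(h)\psi-\psi\|^2\le2\sqrt\varepsilon$ for both generators. By lemma \ref{lem:gap} the component of $\psi$ orthogonal to $\Omega$ has norm at most $C\varepsilon^{1/4}$. Thus
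\[
\|\varphi-\omega_0\|\le\delta:=C\varepsilon^{1/4}\quad\text{on }\E_t ,
\]
with $C$ independent of $t$ and $r$.

\smallskip\noindent{\em Step 4: The expectation.} We apply lemma \ref{lem:dom} to the norm closure of $\bigcup_t\E_t$. It gives a contractive intertwiner $W:\Hi_0\to L^2(\T_r)$ with $\|W\Omega-\zeta\|^2\le\delta<1$. The $\B_t$ generate $\M_r$, and $\pi$ is normal on $\M_r$. Therefore
\[
\pi(A)W=WA,\qquad J\pi(A)J\,W=WJ_0AJ_0\qquad(A\in\M_r).
\]
Consequently $W^*\T_rW\subset(J_0\M_rJ_0)'=\M_r$, and $W^*W$ is a nonzero scalar. So $X\mapsto\|W\|^{-2}\pi(W^*XW)$ is a normal conditional expectation from $\T_r$ onto $\pi(\M_r)$. Its support $q$ satisfies $qW=W$, and hence $\omega(1-q)\le\delta$.

Let $z_r$ be the supremum of the supports of all normal conditional expectations from $\T_r$ onto $\pi(\M_r)$. These supports lie in the relative commutant $\K'$ and are permuted by its unitaries. So $z_r\in Z(\K)\subset Z(\R)$, and (Z) gives $z_r=U(re)z_0U(re)^*=z_0$. We conclude $\omega(1-z_0)\le\delta$ for every $\varepsilon$, that is, $z_0=1$. By separability a countable convex combination of expectations from $\T_0$ is faithful.
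\end{pf}

\begin{thm}[main theorem]\label{th:main}
Let $\A$ satisfy {\rm(D)} and let $\pi$ be admissible. The following are equivalent:
\begin{enumerate}
\item[(i)] $U$ commutes with the centre of $\R$.
\item[(ii)] $\pi$ is a direct sum of irreducible representations.
\item[(iii)] There is a strongly continuous representation $U^\R$ of $\Poi$ by unitaries in $\R$ such that $\Ad U^\R(g)\circ\pi=\pi\circ\alpha_g$.
\end{enumerate}
In this case $U^\R$ is unique, and for every irreducible subrepresentation $\pi_1$ of $\pi$ the inclusion $\pi_1(\M_0)\subset\pi_1(\N_0)'$ has finite index.
\end{thm}

\begin{pf}
Assume (i). Proposition \ref{prop:exp} gives a faithful normal expectation from $\pi(\N_0)'$ onto $\pi(\M_0)$. The half turn about the $x^1$-axis transforms it into one from $\pi(\M_0)'$ onto $\pi(\N_0)$. By lemma \ref{lem:index} and (\ref{eq:incl}), $\K'$ is a direct sum of type I factors, and hence so is $\K$. By lemma \ref{lem:half}(b), $\K$ is invariant under all time translations, which means $\K=\R$. This proves (ii). The irreducible subrepresentations belong to the minimal projections of $\R'=\K'$, so lemma \ref{lem:index} also proves the statement on the index.

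Assume (ii). Then $\Hi=\bigoplus_i\Hi_i\otimes\Hi_i'$ and $\R=\bigoplus_iB(\Hi_i)\otimes1$. The connected group $\Poi$ fixes the minimal central projections and acts continuously on each $B(\Hi_i)$. This action comes from a continuous ray representation on $\Hi_i$, which lifts to a unitary representation of $\Poi$ by \Name{Bargmann}'s theorem \cite{Ba54}. The direct sum of the lifts satisfies (iii).

Inner automorphisms fix the centre, so (iii) implies (i). Uniqueness follows as in \cite{Ko02}: two inner implementing representations differ by a homomorphism of $\Poi$ into the unitary group of $Z(\R)$, and $\Poi$ equals its commutator subgroup.
\end{pf}

\section{Examining the inner representation}

We keep assumption (D). The first corollary shows that $U^\R$ inherits the spectrum condition and the invariant vectors of $U$, as its conformal counterpart in \cite{Ko02} does.

\begin{cor}
Under the equivalent conditions of theorem \ref{th:main} we have $U=U^\R\,U^{\R'}$, where $U^{\R'}$ is a strongly continuous representation of $\Poi$ by unitaries in $\R'$. Both factors satisfy the spectrum condition, and both fix every $U$-invariant vector.
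\end{cor}

\begin{pf}
The operators $U^{\R'}(g)=U^\R(g)^*U(g)$ commute with $\R$ and therefore form a representation. On $\Hi_i\otimes\Hi_i'$ we thus have $U=U_i\otimes U_i'$. The momentum spectra of $U_i$ and $U_i'$ are \Name{Lorentz} invariant, and their sum lies in the closed forward light cone. On the orbit of a point outside this cone the energy is unbounded below. So both spectra lie in the cone.

It follows that an invariant vector in $\Hi_i\otimes\Hi_i'$ lies in the tensor product of the two translation invariant subspaces. By admissibility every translation invariant unit vector of $\Hi_i$ induces the state $\omega_0$. The representation on $\Hi_i$ is irreducible, so there is at most one such vector up to a phase. As $\Poi$ has no nontrivial characters, $U_i$ fixes it.
\end{pf}

\begin{cor}
Every admissible factor representation is of type I. Hence, in a locally normal factor representation of type II or III belonging to the vacuum $\omega_0$, no positive energy implementation of the translations extends to an implementation of $\Poi$.
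\end{cor}

\begin{pf}
In a factor representation condition (i) of theorem \ref{th:main} is void.
\end{pf}

\noindent{\em Remark:} The implication from (i) to (ii) also excludes continuous \Name{Lorentz} invariant superselection rules in admissible representations. If the centre of $\R$ has a diffuse part, the \Name{Lorentz} group moves it.

\section{Application to free fields}

Condition (D) is not among the duality relations usually recorded for models, so we check it in the basic examples.

\begin{prop}
The net of the free scalar field of mass $m\ge0$ satisfies {\rm(D)}.
\end{prop}

\begin{pf}
Let $K_I$ be the closed real subspace of the one particle space generated by the real test functions supported in $D_I$. Second quantisation turns symplectic complements into commutants and closed sums into joins \cite{Ar63}. So it suffices to prove the corresponding relations for the $K_I$.

Let $\mathsf H$ be the unit hyperboloid in $\RR^{1+2}$. We write the momenta on the mass shell as $(Mq,p^3)$, with $q\in\mathsf H$ and $M=(m^2+(p^3)^2)^{1/2}$. Multiplication by $M^{1/2}$ and \Name{Fourier} transformation in $p^3$ identify the one particle space with $L^2(\RR\times\mathsf H)$, the first variable being $x^3$. Write the positive Laplacian of $\mathsf H$ as $\kappa^2+1/4$ with $\kappa\ge0$. The real orthogonal projection onto $K_I$ commutes with $L$, hence with the \Name{Casimir} operator. So $K_I$ is invariant under bounded real functions of $\kappa$. Since $\kappa$ has no kernel, it is enough to work on the spectral subspaces $1/n\le\kappa\le n$. We fix one of these and suppress the projection onto it.

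For $\operatorname{Re}s>0$ the integral kernel $e^{-s\,q\cdot y}$ on $\mathsf H$ defines the operator $(8\pi/s)^{1/2}\mathrm K_{i\kappa}(s)$, where $\mathrm K$ is the modified \Name{Bessel} function. We continue to $s=-iM\tau$ and express $\mathrm K_{i\kappa}$ by the \Name{Bessel} functions $\mathrm J_{\pm i\kappa}$. Put
\[
u=\frac{(M/2)^{i\kappa}}{\Gamma(1+i\kappa)},\qquad j_\tau=u^{-1}\mathrm J_{i\kappa}(M\tau),\qquad f_\tau(x^3,y)=f(\tau y,x^3),
\]
with \Name{Euler}'s gamma function in the denominator. Up to a constant factor, the one particle vector of a real test function $f$ on $D$ is then
\[
\Theta g=\frac{e^{\pi\kappa/2}\,ug-e^{-\pi\kappa/2}\,\overline{ug}}{\sinh\pi\kappa},\qquad g=\int\tau^{3/2}j_\tau f_\tau\,d\tau .
\]
On our spectral subspace the real linear map $\Theta$ is bounded with bounded inverse, and it commutes with real functions of $\kappa$. The mixed terms in $\langle\Theta g,\Theta g'\rangle$ are complex conjugate to each other. Using $|\Gamma(1+i\kappa)|^2=\pi\kappa/\sinh\pi\kappa$ we find
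\begin{equation}\label{eq:sympl}
\operatorname{Im}\langle\Theta g,\Theta g'\rangle=\frac2\pi\operatorname{Im}\langle g,\kappa^{-1}g'\rangle .
\end{equation}

We claim $\Theta^{-1}K_I=L^2(I\times\mathsf H)$. As a function of $p^3$, $j_\tau$ is entire of exponential type $\tau$ and bounded on the real line. So it enlarges supports in $x^3$ by at most $\tau$, which proves one inclusion.

Conversely, let $g_0\in C_c^\infty(I\times\mathsf H)$ be real. Then $j_\tau g_0\in\Theta^{-1}K_I$ for small $\tau$, and $(j_\tau-\tau^{i\kappa})g_0\to0$ as $\tau\to0$. Put $\lambda=e^{1/n}$. Both $1$ and $i$ are linear combinations of $\tau^{i\kappa}$ and $(\lambda\tau)^{i\kappa}$ whose coefficients are real functions of $\kappa$, bounded uniformly in $\tau$. Hence $g_0$ and $ig_0$ lie in $\Theta^{-1}K_I$, and the claim follows.

Additivity for adjacent intervals is now evident, and duality follows from (\ref{eq:sympl}).
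\end{pf}

\section{Discussion}

We have shown that, given duality in the vacuum representation, the action on the centre is the only obstruction to regarding \Name{Poincar\'e} transformations as observables. The reason differs from the one in the conformal case. There, positivity produces the implementing operators for an arbitrary invariant algebra. Here, locality, positivity and the spectral gap of the \Name{Lorentz} group together force the algebra itself to be of type I.

Condition (D) is a genuine hypothesis. We have verified it only for free scalar fields, and we do not know whether it follows from duality for double cones together with other standard assumptions. Its first part is needed to embed the standard form of $\T_r$ into a multiple of the vacuum representation. Its second part shows that the algebras involved are factors and identifies the relative commutant. Theorem \ref{th:loc} holds without it, and whether theorem \ref{th:main} does is open.

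Two further questions remain. We obtain localisation in the regions $gD_{(0,\infty)}$, which extend to lightlike infinity, and have not shown that it improves to localisation in spacelike cones. Finally, we have used that the stabiliser of a spacelike direction is not amenable, so the case of $2+1$ dimensions calls for different regions.

\begin{thebibliography}{FMS79}\small

\bibitem[Ar63]{Ar63} H.~Araki, A lattice of von Neumann algebras associated with the quantum theory of a free Bose field, J.\ Math.\ Phys.\ 4 (1963) 1343.

\bibitem[Ar64]{Ar64} H.~Araki, On the algebra of all local observables, Progr.\ Theor.\ Phys.\ 32 (1964) 844.

\bibitem[Ba54]{Ba54} V.~Bargmann, On unitary ray representations of continuous groups, Ann.\ Math.\ 59 (1954) 1.

\bibitem[BCL98]{BCL98} P.~Bertozzini, R.~Conti, R.~Longo, Covariant sectors with infinite dimension and positivity of the energy, Commun.\ Math.\ Phys.\ 193 (1998) 471.

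\bibitem[Bo66]{Bo66} H.-J.~Borchers, Energy and momentum as observables in quantum field theory, Commun.\ Math.\ Phys.\ 2 (1966) 49.

\bibitem[Bu86]{Bu86} D.~Buchholz, Gauss' law and the infraparticle problem, Phys.\ Lett.\ B 174 (1986) 331.

\bibitem[Bu90]{Bu90} D.~Buchholz, Harmonic analysis of local operators, Commun.\ Math.\ Phys.\ 129 (1990) 631.

\bibitem[BD84]{BD84} D.~Buchholz, S.~Doplicher, Exotic infrared representations of interacting systems, Ann.\ Inst.\ H.\ Poincar\'e A 40 (1984) 175.

\bibitem[BF82]{BF82} D.~Buchholz, K.~Fredenhagen, Locality and the structure of particle states, Commun.\ Math.\ Phys.\ 84 (1982) 1.

\bibitem[BR14]{BR14} D.~Buchholz, J.\,E.~Roberts, New light on infrared problems: sectors, statistics, symmetries and spectrum, Commun.\ Math.\ Phys.\ 330 (2014) 935.

\bibitem[CS78]{CS78} A.~Connes, E.~St\o rmer, Homogeneity of the state space of factors of type III$_1$, J.\ Funct.\ Anal.\ 28 (1978) 187.

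\bibitem[DR09]{DR09} N.~Datta, R.~Renner, Smooth entropies and the quantum information spectrum, IEEE Trans.\ Inform.\ Theory 55 (2009) 2807.

\bibitem[DFG84]{DFG84} S.~Doplicher, F.~Figliolini, D.~Guido, Infrared representations of free Bose fields, Ann.\ Inst.\ H.\ Poincar\'e A 41 (1984) 49.

\bibitem[DS82]{DS82} S.~Doplicher, M.~Spera, Representations obeying the spectrum condition, Commun.\ Math.\ Phys.\ 84 (1982) 505.

\bibitem[Fr81]{Fr81} K.~Fredenhagen, On the existence of antiparticles, Commun.\ Math.\ Phys.\ 79 (1981) 141.

\bibitem[FMS79]{FMS79} J.~Fr\"ohlich, G.~Morchio, F.~Strocchi, Infrared problem and spontaneous breaking of the Lorentz group in QED, Phys.\ Lett.\ B 89 (1979) 61.

\bibitem[GL92]{GL92} D.~Guido, R.~Longo, Relativistic invariance and charge conjugation in quantum field theory, Commun.\ Math.\ Phys.\ 148 (1992) 521.

\bibitem[GL96]{GL96} D.~Guido, R.~Longo, The conformal spin and statistics theorem, Commun.\ Math.\ Phys.\ 181 (1996) 11.

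\bibitem[Ha75]{Ha75} U.~Haagerup, The standard form of von Neumann algebras, Math.\ Scand.\ 37 (1975) 271.

\bibitem[Ha79]{Ha79} U.~Haagerup, Operator valued weights in von Neumann algebras II, J.\ Funct.\ Anal.\ 33 (1979) 339.

\bibitem[Ke59]{Ke59} H.~Kesten, Symmetric random walks on groups, Trans.\ Amer.\ Math.\ Soc.\ 92 (1959) 336.

\bibitem[Ko86]{Ko86} H.~Kosaki, Extension of Jones' theory on index to arbitrary factors, J.\ Funct.\ Anal.\ 66 (1986) 123.

\bibitem[K\"o02]{Ko02} S.~K\"oster, Conformal transformations as observables, Lett.\ Math.\ Phys.\ 61 (2002) 187.

\bibitem[Po08]{Po08} S.~Popa, On the superrigidity of malleable actions with spectral gap, J.\ Amer.\ Math.\ Soc.\ 21 (2008) 981.

\end{thebibliography}

\end{document}
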